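\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}

\title{Unitarily invariant valuations and kinematic formulas in high dimensions}
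\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The integral geometry of a compact group $G\subset\SO(N)$ that is transitive on the sphere, such as the unitary group, is compared with that of $\SO(N)$. It is shown that every smooth, increasing, $G$-invariant valuation on convex functions lies between two shifts of order $N^{-1/2}$ of a rotation invariant valuation. This gives a kinematic formula for convex functions with an error of optimal order. For two arbitrary closed convex cones, it is proved that the conic kinematic formula holds for $G$ up to a shift of order $\log^3N$ in the indices of the conic intrinsic volumes. In particular, the approximate kinematic formula of Amelunxen, Lotz, McCoy and Tropp holds, up to absolute constants, for unitary and compact symplectic rotations.
\end{abstract}

\section{Introduction}

Kinematic formulas describe how a convex set meets a randomly moved copy of another one. They are usually derived from a classification of invariant valuations. For the Euclidean motion group this is Hadwiger's theorem. Alesker \cite{Al} showed that the continuous, translation invariant and $G$-invariant valuations on convex bodies form a finite dimensional space precisely when the compact group $G\subset\SO(N)$ is transitive on the unit sphere. For $G=\U(n)$ and $N=2n$, the resulting kinematic formulas and the cone of monotone valuations were determined by Bernig and Fu \cite{BF}.

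A parallel theory exists on the space $\Conv(\R^N,\R)$ of finite convex functions, with the topology of locally uniform convergence. A functional $\mu$ on this space is a \emph{valuation} if
\[
\mu(f)+\mu(h)=\mu(\max(f,h))+\mu(\min(f,h))
\]
whenever $\min(f,h)$ is convex. Among the continuous valuations that are unchanged by adding affine functions, the rotation invariant ones were classified by Colesanti, Ludwig and Mussnig \cite{CLM}, and the unitarily invariant ones by Knoerr \cite{Kn1,Kn2}. The first list has one family in each degree, while the number of families in the second grows quadratically with $n$.

The Hermitian theory is thus much larger than the Euclidean one. This article asks how far apart the two theories are in high dimensions when no translations are available. The question is most concrete for convex cones, so we recall the Euclidean answer there.

Let $C\subset\R^N$ be a closed convex cone, $C^\circ$ its polar, and $\Pi_C$ the metric projection. If $C$ is polyhedral and $z$ is a standard Gaussian vector, the \emph{conic intrinsic volume} $v_k(C)$ is the probability that $\Pi_Cz$ lies in the relative interior of a $k$-dimensional face. These numbers extend by continuity to all closed convex cones. Let $V_C$ be a random variable with $\Prob(V_C=k)=v_k(C)$. Variables belonging to two given cones $C,D$ are taken to be independent. The mean $\delta(C):=\E V_C$ is the \emph{statistical dimension}, and $V_{C^\circ}$ has the law of $N-V_C$.

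Throughout, $O$ is Haar distributed in $\SO(N)$. The symbols $\lesssim$ and $\mathcal O(\cdot)$ hide absolute constants, and $c>0$ is an absolute constant that may change from line to line.

\begin{theorem}[\cite{SW} Theorem 6.5.6, \cite{ALMT} Proposition 5.9 and Theorem 6.1]\label{thm:classical}
For closed convex cones $C,D\subset\R^N$,
\begin{equation}\label{eq:classical}
\Prob(V_C+V_D>N)\le\Prob(C\cap OD\ne\{0\})\le\Prob(V_C+V_D\ge N).
\end{equation}
Moreover, for $\lambda>0$,
\begin{equation}\label{eq:conc}
\Prob(|V_C-\delta(C)|\ge\lambda)\lesssim\exp\Big(-\frac{c\lambda^2}{\delta(C)+\lambda}\Big).
\end{equation}
\end{theorem}

Amelunxen, Lotz, McCoy and Tropp \cite{ALMT} deduced that the probability in \eqref{eq:classical} passes from nearly $0$ to nearly $1$ as $\delta(C)+\delta(D)$ crosses $N$, within a window of order $\sqrt N$. This explains the phase transitions of many random convex programs. The Hadwiger-type theorems behind \eqref{eq:classical} were proved recently \cite{Kn4,Lo,WW}. For $\U(n)$ this method is not available, because $\U(n)$ is not transitive on the unit tangent bundle of $S^{2n-1}$ if $n\ge2$.

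Universality results are known for other random models, for example matrices with independent real entries \cite{OT}, and matrices with independent rows combined with separable functions \cite{ASH}. For complex $\ell_1$-minimization see \cite{MAYB}. We know of no result that covers two arbitrary cones and a Haar unitary matrix.

\subsection{Main results}

In the following theorems, $N\ge2$, $G\subset\SO(N)$ is a compact group that is transitive on the unit sphere, $U$ is Haar distributed in $G$, and $c_0$ is a sufficiently large absolute constant. We write $g\cdot f:=f\circ g^{-1}$, and $B_R$ is the closed ball of radius $R$ about the origin.

Smooth valuations are those given by differential forms (Definition \ref{def:smooth}). No invariance under adding affine functions is assumed. We call $\mu$ \emph{increasing} if $f\le h$ implies $\mu(f)\le\mu(h)$. The first result is an approximate Hadwiger theorem.

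\begin{maintheorem}\label{main:val}
Let $\mu$ be a smooth, increasing, $G$-invariant valuation on $\Conv(\R^N,\R)$ supported in $B_R$, and let $\bar\mu(f):=\E\,\mu(O\cdot f)$. Then every $L$-Lipschitz convex function $f$ satisfies
\[
\bar\mu(f-\varepsilon)\le\mu(f)\le\bar\mu(f+\varepsilon),\qquad\varepsilon=\frac{c_0RL}{\sqrt N}.
\]
\end{maintheorem}

Since $\varepsilon$ does not otherwise depend on $\mu$, the inequality passes to locally uniform limits of such valuations. Monotonicity cannot be omitted. Indeed, the smooth valuations classified in \cite{Kn1} are unchanged by adding constants, and many of them are not rotation invariant.

Theorem \ref{main:val} yields a kinematic formula for convex functions.

\begin{maintheorem}\label{main:functions}
Let $f,h\in\Conv(\R^N,\R)$, where $h$ is $L$-Lipschitz, and put $M(g):=\min_{B_R}(f+g\cdot h)$. Then $M(U)$ and $M(O)$ can be coupled so that
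\[
|M(U)-M(O)|\le\frac{c_0RL}{\sqrt N}\quad\text{almost surely}.
\]
\end{maintheorem}

Taking distance functions, we may choose $M(g)=\dist(K,gK')$ for closed convex sets $K\subset B_R$ and $K'\subset\R^N$. As the bound holds almost surely, it also compares events of arbitrarily small probability. The order $N^{-1/2}$ is optimal, and without transitivity the error does not tend to zero (Proposition \ref{prop:sharp}).

For cones, a much finer comparison holds.

\begin{maintheorem}\label{main:cones}
For all closed convex cones $C,D\subset\R^N$ and all $s\ge c_0\log^3N$,
\[
\big|\Prob(C\cap UD\ne\{0\})-\Prob(V_C+V_D>N)\big|\le3\,\Prob(|V_C+V_D-N|\le s)+c_0e^{-s/c_0}.
\]
\end{maintheorem}

Thus, up to this error, the Euclidean intrinsic volumes determine the Hermitian intersection probability. The position of the cones relative to the complex structure plays no role. An exact identity is false, as the proof of Proposition \ref{prop:sharp} shows. We do not claim that the exponent $3$ is optimal.

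\begin{corollary}\label{cor:phase}
Let $\tau:=\delta(C)+\delta(D)-N$ and $\sigma^2:=\operatorname{Var}(V_C+V_D)$.
\begin{enumerate}
\item $\Prob(C\cap UD\ne\{0\})$ is $\mathcal O(e^{-c\tau^2/N})$ if $\tau\le0$, and $1-\mathcal O(e^{-c\tau^2/N})$ if $\tau\ge0$.
\item Consider a sequence of pairs of cones with $\sigma/\log^3N\to\infty$ for which the standardization of $V_C+V_D$ is asymptotically normal. Then
\[
\Prob(C\cap UD\ne\{0\})=\frac1{\sqrt{2\pi}}\int_{-\infty}^{\tau/\sigma}e^{-y^2/2}dy+o(1).
\]
\end{enumerate}
\end{corollary}

The first part extends \cite[Theorem I]{ALMT} to all transitive groups, up to constants. Conditions for the normality in the second part are given in \cite{GNP}.

The proofs run the heat flow on $\SO(N)$, starting from the Haar measure of $G$. For a valuation, the derivative along this flow only involves the rotation of the plane spanned by $x$ and $\nabla f(x)$. This rotation is induced by $G$ up to an error of rank at most six, and the error is controlled by Harnack inequalities.

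Several ingredients are classical. The first variation of a smooth valuation comes from the Rumin differential \cite{Ru}, and its positivity was used to characterize monotonicity in \cite{BF}. Lemma \ref{lem:circles} makes explicit that great circles are homogeneous geodesics in the sense of \cite{KV}. Lemma \ref{lem:decay} is a variant of the Bakry--\'Emery gradient estimate \cite{BE}, and Lemma \ref{lem:mixture} is a variant of the master Steiner formula \cite{MT}.

\subsection{Plan of the article}

Section \ref{sec:harnack} contains the Harnack inequalities. In Section \ref{sec:heat} we differentiate invariant valuations along the heat flow. Section \ref{sec:cones} applies these results to convex functions associated with cones. The main results are proved in Section \ref{sec:proofs}.

\section{Harnack inequalities on the rotation group}\label{sec:harnack}

\subsection{The heat kernel}

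Let $d\ge4$. For $u,v\in\R^d$ let $u\wedge v\in\so(d)$ be the map $x\mapsto\langle u,x\rangle v-\langle v,x\rangle u$. We call it \emph{planar} if $u,v$ are orthonormal. We use the inner product $\frac12\tr(\xi^T\eta)$, for which planar elements have norm one, and set $(\xi w)(g):=\frac d{d\theta}\big|_0w(ge^{\theta\xi})$.

For a closed connected subgroup $H$, let $\Delta_H:=\sum\xi_a^2$, summed over an orthonormal basis of its Lie algebra. Let $p_t^H$ be the kernel of $e^{t\Delta_H}$. It is a conjugation invariant probability measure on $H$, has a smooth density for $t>0$, and tends to the Haar measure as $t\to\infty$. For the full rotation group we write $\Delta$, $p_t$ and $P_t=e^{t\Delta}$.

\begin{lemma}\label{lem:factor}
For every such $H$ there is a probability measure $\nu_t$ on $\SO(d)$ such that
\[
\int w\,dp_t=\iint w(g\kappa)\,d\nu_t(g)\,dp_t^H(\kappa)
\]
for all bounded Borel functions $w$.
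\end{lemma}
\begin{proof}
The operator $\Delta':=\Delta-\Delta_H$ is a sum of squares of left invariant vector fields. Let $\nu_t$ be the law at time $t$ of the diffusion it generates, started at the identity. As $\Delta$ is central, $\Delta'$ commutes with $\Delta_H$. Hence $e^{t\Delta}=e^{t\Delta'}e^{t\Delta_H}$ in every finite dimensional representation, and the Peter--Weyl theorem gives the claim.
\end{proof}

We call a smooth function $w\ge0$ on $\SO(d)$ \emph{$a$-regular} if $|Xw|\le aw$ for all planar $X$.

\begin{lemma}\label{lem:decay}
If $w$ is $a$-regular, then $P_tw$ is $ae^{-(d-2)t/2}$-regular.
\end{lemma}
\begin{proof}
We have $\sum[\xi_i,[\xi_i,X]]=-2(d-2)X$ for an orthonormal basis $(\xi_i)$. Together with $[\Delta,X]=0$, this gives the operator identity $\sum\xi_i[\xi_i,X]=-(d-2)X$.

On the compact manifold of pairs $(g,X)$ with $X$ planar, let $T_i$ be the vector field $X\mapsto[\xi_i,X]$, and put $\mathcal L:=\sum(\xi_i-\frac12T_i)^2$. For $u_t(g,X):=XP_tw(g)$ we obtain
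\[
\mathcal Lu_t=\partial_tu_t+(d-2)u_t-\tfrac{d-2}2u_t.
\]
Therefore $aP_tw\pm e^{(d-2)t/2}u_t$ solves $\partial_t\varphi=\mathcal L\varphi$. It is nonnegative at $t=0$, hence for all $t$ by the weak maximum principle.
\end{proof}

\begin{lemma}\label{lem:circle}
Let $w\ge0$ be smooth, and assume that $\theta\mapsto w(ge^{\theta X})$ is a trigonometric polynomial of degree at most $2$ for all $g$ and all planar $X$. Then $P_tw$ is $\mathcal O(t^{-1/2})$-regular for $0<t\le1$.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:factor} to the circle generated by $X$. This gives
\[
P_tw(ge^{\theta X})=\E\,\tilde w(\theta+\sqrt{2t}\,y),
\]
where $y$ is standard normal and $\tilde w\ge0$ is a trigonometric polynomial of degree at most $2$. With $u(y):=\tilde w(\sqrt{2t}\,y)$ we get $P_tw(g)=\E|u(y)|$ and $XP_tw(g)=(2t)^{-1/2}\E\,yu(y)$.

The function $u$ solves $\partial(\partial^2+2t)(\partial^2+8t)u=0$. Both $\E|u(y)|$ and $\E|yu(y)|$ are norms of the initial values $(u(0),\dots,u^{(4)}(0))$, and both depend continuously on $t\in[0,1]$. By compactness they are uniformly equivalent.
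\end{proof}

\subsection{Quadratic functions on Grassmannians}

For $F\in\Gr_l(\R^d)$ let $\psi_F$ be a unit $l$-vector spanning $F$. A function $q$ on $\Gr_l(\R^d)$ is \emph{quadratic} if $q(F)$ is a quadratic form in $\psi_F$. For unit vectors $u\in F$ and $v\in F^\perp$ put $F(u,v):=(F\cap u^\perp)\oplus\R v$. Then $q(F(u,v))$ is a quadratic form in each of $u$ and $v$. Hence
\[
\cS q(F):=\sum_{i,j}q(F(u_i,v_j))
\]
does not depend on the orthonormal bases $(u_i)$ of $F$ and $(v_j)$ of $F^\perp$.

\begin{lemma}\label{lem:grass}
Let $q\ge0$ be quadratic with $\cS q\ge\lambda q$, where $\lambda>0$, and let $w(g):=q(gF_0)$ for some $F_0$. Then $P_tw$ is $\frac2{t\sqrt\lambda}$-regular for $0<t\le\frac1{2d}$.
\end{lemma}
\begin{proof}
The function $q_t:=\int q(g\,\cdot)\,dp_t(g)$ is nonnegative and quadratic, and $\cS q_t\ge\lambda q_t$. Fix $F'$ and apply Lemma \ref{lem:factor} to $\SO(F')\times\SO(F'^\perp)$. It shows that $(u,v)\mapsto q_t(F'(u,v))$ arises from a nonnegative biquadratic form by the heat flow on both spheres.

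On $S^{l-1}$ this flow sends a quadratic form $Q\ge0$ to
\[
e^{-2lt}Q+\tfrac1l(1-e^{-2lt})\tr Q\ \ge\ t\tr Q,
\]
and it preserves the trace. The same holds on $S^{d-l-1}$. Thus
\[
q_t(F'(u,v))\ge t^2\cS q_t(F')\ge t^2\lambda\,q_t(F').
\]
Exchanging the two planes gives $q_t(F(u,v))\le q_t(F)/(t^2\lambda)$ for all $F,u,v$.

Now $q_t(e^{\theta\,u\wedge v}F)$ is a nonnegative quadratic form in $(\cos\theta,\sin\theta)$ with diagonal entries $q_t(F)$ and $q_t(F(u,v))$. Its derivative at $0$ is therefore at most $2q_t(F)/(t\sqrt\lambda)$ in absolute value. Finally, modulo $\so(F)\oplus\so(F^\perp)$, any planar element is a combination of two such elements $u\wedge v$, with coefficients whose absolute values sum to at most one.
\end{proof}

The next result supplies functions with large $\lambda$. Let $\F$ be $\C$ or $\mathbb H$, acting on the right, and let $n_0:=\dim_\R\F$. Let $Y\subset\R^d$ be a subspace of codimension at most $6$ with an $\F$-Hermitian structure. Let $\Gamma$ be $\SU(Y)$ or $\Sp(Y)$, acting trivially on $Y^\perp$.

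\begin{proposition}\label{prop:spread}
There are absolute constants $c_*>0$ and $l_0\ge12$ with the following property. If $\min(l,d-l)\ge l_0$ and $\psi'$ is a decomposable $l$-vector, then $q(F):=\int_\Gamma\langle g\psi_F,\psi'\rangle^2dg$ satisfies
\[
\cS q\ge c_*\min(l,d-l)\,d\,q.
\]
\end{proposition}
\begin{proof}
Using the Hodge star, we may assume $l\le d/2$. Fix $F$ and define $\varphi(g):=\langle g\psi_F,\psi'\rangle$ on $\SO(d)$. For $u\in F$ and $v\in F^\perp$ we have $(u\wedge v)\varphi(g)=\pm\langle g\psi_{F(u,v)},\psi'\rangle$, and $\so(F)\oplus\so(F^\perp)$ annihilates $\varphi$. So we must prove
\begin{equation}\label{eq:poincare}
\int_\Gamma|\nabla\varphi|^2\gtrsim ld\int_\Gamma\varphi^2,
\end{equation}
where $\nabla$ is the gradient on $\SO(d)$. By analyticity we may assume that $\varphi\ne0$ almost everywhere on $\Gamma$. Let $J_0=\Id,\dots,J_{n_0-1}$ denote multiplication on $Y$ by the standard units of $\F$.

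\emph{Case 1: $l\ge d/20$.} Let $F'$ be the plane of $\psi'$. If $\varphi(g)\ne0$, let $\Pi$ be the projection onto $F$ along $g^{-1}F'^\perp$. Then $\varphi(ge^{\theta\xi})=\varphi(g)\det(\Pi e^{\theta\xi}|_F)$. With the Hilbert--Schmidt norm, this gives $|\nabla\varphi|^2=\varphi^2(\|\Pi\|^2-l)$ and
\[
\tfrac12\xi^2(\varphi^2)=\varphi^2b(\xi),\qquad b(\xi):=2(\tr\Pi\xi)^2+\tr(\Pi\xi^2)-\tr(\Pi\xi\Pi\xi).
\]
In particular, $\int_\Gamma\varphi^2b(\xi)=0$ for all $\xi$ in the Lie algebra of $\Gamma$.

Let $\mathfrak u\subset\so(Y)$ be the algebra of $\F$-linear maps. The orthogonal projection onto $\mathfrak u$ is $\xi\mapsto\frac1{n_0}\sum J_i\xi J_i^{-1}$. An orthonormal basis $(\eta_a)$ of $\so(Y)$ satisfies $\sum\eta_aS\eta_a=S^T-(\tr S)\Id$ for every endomorphism $S$ of $Y$. Hence an orthonormal basis $(\xi_a)$ of $\mathfrak u$ satisfies
\[
n_0\sum_a\xi_aS\xi_a=\sum_i\big((SJ_i)^T-\tr(SJ_i)\Id\big)J_i^{-1}.
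\]
Use this with $S=\Id$, and with the compression $S$ of $\Pi$ to $Y$. Writing $T$ for the trace of this compression, we find
\begin{align*}
n_0\sum_a\tr(\Pi\xi_a^2)&=-(\dim Y+n_0-2)T,\\
n_0\sum_a\tr(\Pi\xi_a\Pi\xi_a)&\ge-n_0\|\Pi\|^2-T^2+\sum_{i\ge1}(\tr SJ_i)^2.
\end{align*}
Since $\sum_a(\tr\Pi\xi_a)^2\le\|\Pi\|^2$, it follows that
\[
\sum_ab(\xi_a)\le3\|\Pi\|^2-\tfrac1{n_0}T(\dim Y+n_0-2-T).
\]
For $\F=\C$ we must remove the term of the unit vector $\xi_0$ proportional to $J_1$. It satisfies $b(\xi_0)\ge-|T|-\|\Pi\|^2$.

Now $|T-l|\le3\|\Pi\|$, and $l(d-6-l)\ge d^2/25$ if $l_0$ is large. So the sum of $b$ over an orthonormal basis of the Lie algebra of $\Gamma$ is at most $\mathcal O(\|\Pi\|^2)-d^2/200$. Integration against $\varphi^2$ gives $\int\varphi^2\|\Pi\|^2\gtrsim d^2\int\varphi^2$, which implies \eqref{eq:poincare} for large $l_0$.

\emph{Case 2: $l<d/20$.} Let $Y_0$ be the largest $\F$-subspace of $Y$ orthogonal to $F$. Then $\dim Y_0\ge d-6-4l\ge d/2$. Fix a unit vector $e\in F\cap Y$, and put $Y_e:=e\F\oplus Y_0$ and $d':=\dim Y_e$. For $y\in Y_e$ define $\sigma_y:F\to\R^d$ by
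\[
\sigma_yx:=x+\sum_i\langle x,J_ie\rangle J_i(y-e).
\]
The subgroup of $\Gamma$ that fixes $Y_e^\perp$ pointwise is transitive on the unit sphere of $Y_e$. Each of its elements $\sigma$ agrees with $\sigma_{\sigma e}$ on $F$.

Consider the polynomial $P_g(y):=\langle g\sigma_y\psi_F,\psi'\rangle$. It vanishes at $0$, because $\sigma_0e=0$. Choose a basis of $F$ in which all but four vectors are orthogonal to $e\F$. Contractions of decomposable vectors are decomposable, so $P_g$ is a $4\times4$ determinant with entries affine in $y$. Thus $P_g(y)=Q(\sqrt{d'}y')$, where $y'$ is the projection of $y$ to a $16$-dimensional subspace, $\deg Q\le4$, and $Q(0)=0$.

Let $y$ be uniform on the unit sphere of $Y_e$. The density of $\sqrt{d'}y'$ is bounded below on the unit ball, and its moments of order at most $8$ are bounded, uniformly in large $d'$. On that ball, the spherical gradient satisfies $|\nabla_SP_g|^2\ge\frac{d'}2|\nabla Q|^2$. Equivalence of norms on the finite dimensional space of all such $Q$ gives
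\begin{equation}\label{eq:sphere}
\E|\nabla_SP_g(y)|^2\gtrsim d\,\E P_g(y)^2.
\end{equation}

Let $v$ run through an orthonormal basis of $Y_0$ and through $J_1e,\dots,J_{n_0-1}e$. Put $\xi_v:=\sum_iJ_ie\wedge J_iv$ in the first case, and half of this sum in the second. The derivative of $P_g$ at $e$ in direction $v$ is $\xi_v\varphi(g)$. Moreover, $P_{g\sigma}=P_g\circ\sigma$ for $\sigma$ in the subgroup above. Integrating \eqref{eq:sphere} over $g\in\Gamma$ therefore yields
\[
\int_\Gamma\sum_v(\xi_v\varphi)^2\gtrsim d\int_\Gamma\varphi^2.
\]
The space $F\cap Y$ contains at least $(l-6)/4$ pairwise $\F$-orthogonal unit vectors $e$. All the corresponding $\xi_v$ are mutually orthogonal and have norm at most $2$. Summing over $e$ proves \eqref{eq:poincare}.
\end{proof}

\begin{corollary}\label{cor:K}
There are continuous functions $K$ and $K_m$, for $l_0\le m\le d$, on $(0,\infty)$ with
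\[
\int_0^\infty K\lesssim\frac1{\sqrt d},\qquad\int_0^\infty K_m\lesssim\frac{\log d}{\sqrt{md}},
\]
such that the following holds for all $t>0$.
\begin{enumerate}
\item If $w$ is as in Lemma \ref{lem:circle}, then $P_tw$ is $K(t)$-regular.
\item If $w$ is as in Lemma \ref{lem:grass} with $\lambda=c_*md$, then $P_tw$ is $K_m(t)$-regular.
\end{enumerate}
\end{corollary}
\begin{proof}
The functions in the second part also satisfy the hypothesis of Lemma \ref{lem:circle}. For $t\le\frac1{2d}$ let $K(t)$ be a large multiple of $t^{-1/2}$, and let $K_m(t):=\min(K(t),2/(t\sqrt{c_*md}))$. For larger $t$, let both functions decay exponentially at the rate given by Lemma \ref{lem:decay}. Splitting the integrals at $\frac1{md}$ and $\frac1{2d}$ gives the bounds.
\end{proof}

\section{Invariant valuations under the heat flow}\label{sec:heat}

\subsection{Smooth valuations}

The group $\SO(N)$ acts on $2$-jets $j=(x,a,p,A)$, where $x,p\in\R^N$, $a\in\R$ and $A$ is symmetric, by $g\cdot j:=(gx,a,gp,gAg^{-1})$. We write
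\[
j^2f(x):=(x,f(x),\nabla f(x),D^2f(x)),
\]
so that $j^2(g\cdot f)(gx)=g\cdot j^2f(x)$.

A \emph{Monge--Amp\`ere function} is a locally bounded Borel function $W$ of $j$ which, for fixed $(x,a,p)$, is a linear combination of $1$ and the minors of $A$. We write $W\ge0$ if $W(j)\ge0$ whenever $A\ge0$.

\begin{definition}\label{def:smooth}
A continuous valuation $\mu$ on $\Conv(\R^N,\R)$ is \emph{smooth and supported in $B_R$} if there is a smooth Monge--Amp\`ere function $\Lambda$, vanishing for $|x|>R$, such that $\mu(f)=\int\Lambda(j^2f)\,dx$ for all smooth convex $f$.
\end{definition}

Equivalently, $\mu(f)$ is the integral of an $N$-form $\omega$ over the graph of $(f,\nabla f)$. The smooth valuations of \cite{Kn3,Kn1} are of this type.

\begin{lemma}\label{lem:variation}
For such $\mu$ there is a smooth Monge--Amp\`ere function $W$, vanishing for $|x|>R$, such that
\[
\frac d{d\lambda}\mu(f_\lambda)=\int\frac{\partial f_\lambda}{\partial\lambda}\,W(j^2f_\lambda)\,dx
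\]
for every smooth family of smooth convex functions. If $\mu$ is increasing, then $W\ge0$. If $\mu$ is $G$-invariant, so is $W$.
\end{lemma}
\begin{proof}
Let $\alpha=da-\langle p,dx\rangle$ be the contact form. By the Lefschetz isomorphism on $\ker\alpha$, there are forms $\eta$ and $\omega'$, depending locally on $\omega$, with $d(\omega+\alpha\wedge\eta)=\alpha\wedge\omega'$; see \cite{Ru}. Since $\alpha$ vanishes on the graphs, Stokes' theorem gives the formula, where $W(j^2f)\,dx$ is the pullback of $\omega'$. The last two claims follow by testing the formula on compactly supported perturbations of strictly convex quadratic polynomials.
\end{proof}

\subsection{The derivative along the heat flow}

From now until the end of Section \ref{sec:cones}, we assume that $N>16$, that $\R^N=\F^n$, and that $G$ is $\SU(n)$ or $\Sp(n)$.

\begin{lemma}\label{lem:circles}
For orthonormal $e,e'\in\R^N$ there is an element $\zeta$ of the Lie algebra of $G$ such that $e\wedge e'-\zeta$ is a sum of at most three planar elements, each annihilating $e$ and $e'$.
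\end{lemma}
\begin{proof}
By compactness, we may assume that $e,e'$ are linearly independent over $\F$. Define an $\F$-linear map by $\zeta e=e'$, $\zeta e'=-e$, and $\zeta=0$ on $(e\F+e'\F)^\perp$. The Hermitian product of $e$ and $e'$ is imaginary, so $\zeta$ is skew-Hermitian. For $\F=\C$ its trace is zero.

The map $\zeta$ agrees with $e\wedge e'$ on $e\R+e'\R$. The orthogonal complement of this plane in $e\F+e'\F$ has dimension $2$ or $6$, and there $\zeta$ is skew with $\zeta^2=-\Id$. Such a map is a sum of one or three planar elements.
\end{proof}

For a Monge--Amp\`ere function $W$ and $t>0$ put
\[
W_t(j):=\int W(g\cdot j)\,dp_t(g),\qquad\xi W_t(j):=\frac d{d\theta}\Big|_0W_t(e^{\theta\xi}\cdot j).
\]
Suppose that $x\wedge p\ne0$, and let $H\cong\SO(N-2)$ be the stabilizer of $x$ and $p$. By Lemma \ref{lem:factor}, for $\kappa\in H$,
\begin{equation}\label{eq:fiber}
W_t(\kappa\cdot j)=(e^{t\Delta_H}w)(\kappa),\qquad\text{where }w(\kappa):=\int W(g\kappa\cdot j)\,d\nu_t(g).
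\end{equation}
Let $W_t^*(j)$ be the maximum of $|XW_t(j)|$ over all planar $X$ annihilating $x$ and $p$. The minors of $e^{\theta X}Ae^{-\theta X}$ are trigonometric polynomials of degree at most $2$. So Corollary \ref{cor:K}, with $d=N-2$, gives
\begin{equation}\label{eq:general}
W_t^*(j)\le K(t)W_t(j)\qquad\text{if }W\ge0\text{ and }A\ge0.
\end{equation}

\begin{proposition}\label{prop:key}
Let $W$ be a $G$-invariant Monge--Amp\`ere function. Let $h$ be convex with locally Lipschitz gradient, and assume that $\int|x||\nabla h||W(g\cdot j^2h)|\,dx$ is bounded in $g$. Suppose that $\phi\in C^1(\SO(N))$ satisfies
\begin{equation}\label{eq:first}
\xi\phi(g)=\int\langle\nabla h(x),\xi x\rangle\,W(g\cdot j^2h(x))\,dx\qquad\text{for all }\xi\in\so(N).
\end{equation}
Then, for $t>0$,
\[
\Big|\frac d{dt}\int\phi\,dp_t\Big|\le3\int|x\wedge\nabla h(x)|\,W_t^*(j^2h(x))\,dx.
\]
\end{proposition}
\begin{proof}
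Identify $p_t$ with its density. Then $\xi W_t(j)=-\int W(g\cdot j)\,\xi p_t(g)\,dg$. Moreover, $\sum_a\langle p,\xi_ax\rangle\xi_a=x\wedge p$ for an orthonormal basis $(\xi_a)$ of $\so(N)$. Hence
\[
\frac d{dt}\int\phi\,dp_t=-\sum_a\int\xi_a\phi\;\xi_ap_t\,dg=\int\big((x\wedge\nabla h(x))W_t\big)(j^2h(x))\,dx.
\]
As $p_t$ is conjugation invariant, $W_t$ is $G$-invariant. It is therefore annihilated by the Lie algebra of $G$. Write $x\wedge\nabla h=|x\wedge\nabla h|\,e\wedge e'$ and apply Lemma \ref{lem:circles}.
\end{proof}

\section{Convex functions associated with cones}\label{sec:cones}

Fix $\beta\ge1$. To a closed convex cone $D$ we associate the convex function
\[
h_D(x):=\tfrac14|\Pi_Dx|^2+\tfrac\beta2|\Pi_{D^\circ}x|^2.
\]
Its gradient $\frac12\Pi_Dx+\beta\Pi_{D^\circ}x$ is Lipschitz. The two projections are orthogonal and sum to $x$, so
\begin{equation}\label{eq:wedge}
|x\wedge\nabla h_D(x)|\le\beta|\Pi_Dx||\Pi_{D^\circ}x|\le\sqrt{2\beta}\,h_D(x).
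\end{equation}

If $D$ is polyhedral, then $\R^N$ is tiled by the sets $F+N_F$, where $F$ is a face and $N_F$ its normal cone. In the interior of $F+N_F$, the Hessian of $h_D$ equals $\frac12$ on the span of $F$ and $\beta$ on $F^\perp$. There we write $k_D(x)$ for the codimension of $F$ in $\R^N$.

For two cones $C,D$ define
\[
\Phi(g,z):=\max_x\big(\langle z,x\rangle-h_C(x)-h_D(g^{-1}x)\big).
\]
Then $\sqrt{2\Phi(g,\cdot)}$ is a norm, and
\begin{equation}\label{eq:sandwich}
\tfrac12|\Pi_{C\cap gD}z|^2\le\Phi(g,z)\le\tfrac12|z|^2.
\end{equation}
By homogeneity, the unique maximizer $x$ satisfies
\begin{equation}\label{eq:max}
z=\nabla(h_C+g\cdot h_D)(x),\qquad\Phi(g,z)=h_C(x)+h_D(g^{-1}x),\qquad|x|\le|z|.
\end{equation}
The map $x\mapsto z$ is bi-Lipschitz, and we will repeatedly use it as a change of variables.

In what follows, $z$ is a standard Gaussian vector with density $\gamma$, independent of all rotations. We put $Z:=V_C+V_D-N$.

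\subsection{Orthogonal rotations}

\begin{lemma}\label{lem:mixture}
For polyhedral cones, the law of $\Phi(O,z)$ does not change if $C$ and $D$ are replaced by subspaces of the random dimensions $V_C$ and $V_D$.
\end{lemma}
\begin{proof}
Let $\chi$ be a bounded Borel function. The change of variables and averaging over $O$ give
\[
\E\chi(\Phi(O,z))=\int\bar W(j^2h_D(x))\,dx,
\]
where $\bar W$ is $\SO(N)$-invariant and does not depend on $D$. On $F+N_F$, the integrand therefore depends only on $\dim F$, $|\Pi_Dx|$ and $|\Pi_{D^\circ}x|$. By polar coordinates in both factors, its integral over $F+N_F$ is $\Prob(z\in F+N_F)$ times the full integral for the span of $F$. Summing over $F$ proves the claim for $D$. The substitution $(g,z)\mapsto(g^{-1},g^{-1}z)$ exchanges the roles of the two cones.
\end{proof}

\begin{lemma}\label{lem:orth}
There is an absolute constant $c_1$ with the following property. If $C,D$ are polyhedral and $1\le s\le w\le\min(\delta(C^\circ),\delta(D^\circ))\le2w$, then
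\begin{align*}
\Prob\Big(\Phi(O,z)\ge\frac{c_1Nw}{\beta s}\Big)&\le\Prob(Z>-s)+\mathcal O(e^{-cs}),\\
\Prob(\Phi(O,z)\ge s/4)&\ge\Prob(Z\ge s)-\mathcal O(e^{-cs}).
\end{align*}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:mixture}, we may condition on $V_C=a$ and $V_D=b$, and work with subspaces $F,F'$ of these dimensions. If $Z\ge s$, then $\dim(F\cap OF')\ge s$. So \eqref{eq:sandwich} gives the second estimate.

Now let $Z\le-s$. Then $\min(a,b)\le\min(N-b,N-a)$. By \eqref{eq:conc}, this is at most $3w$ outside an event of probability $\mathcal O(e^{-cw})$. For any decomposition $z=\nu+\nu'$ with $\nu\perp F$ and $\nu'\perp OF'$, we have
\[
\Phi(O,z)\le\frac{|\nu|^2+|\nu'|^2}{2\beta}\lesssim\frac{|z|^2+|\nu'|^2}\beta.
\]
If $a=0$, take $\nu'=0$. Otherwise let $u:=\Pi_Fz/|\Pi_Fz|$. Given $z$, the space $S:=(F^\perp\oplus\R u)\cap(OF')^\perp$ is uniformly distributed among the subspaces of $F^\perp\oplus\R u$ of dimension $|Z|+1$.

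The vector $\nu':=|\Pi_Fz|\,\Pi_Su/|\Pi_Su|^2$ is admissible. Its squared norm has the law of $\chi_a^2(1+\chi_b^2/\chi_{|Z|+1}^2)$, with independent chi-square variables. Outside an event of probability $\mathcal O(e^{-cs})$,
\[
|z|^2\le2N,\quad\chi_a^2\le2\max(a,w),\quad\chi_b^2\le2\max(b,w),\quad\chi_{|Z|+1}^2\ge s/2.
\]
These bounds give $\Phi(O,z)\lesssim Nw/(\beta s)$.
\end{proof}

\subsection{The faces at the maximizer}

The second part of Corollary \ref{cor:K} is only useful for minors whose size is far from $0$ and from $N$. The next lemma will show that only such minors matter.

\begin{lemma}\label{lem:faces}
Let $C,D$ be polyhedral, and let $x$ be the maximizer in $\Phi(U,z)$. Then, for every integer $m\ge0$,
\[
\Prob(k_D(U^{-1}x)\le m)\lesssim(\beta N^2)^5(2\beta)^m\,\Prob(V_{D^\circ}\le m)+e^{-N}.
\]
The same holds for $k_C(x)$, with $C^\circ$ in place of $D^\circ$.
\end{lemma}
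\begin{proof}
By symmetry it suffices to prove the first claim. Since $\Prob(|z|>N)\lesssim e^{-N}$, we may restrict to $|z|\le N$, and hence to $|x|\le N$. Where $k_D(U^{-1}x)\le m$, the Jacobian of $x\mapsto z$ is at most $(2\beta)^m\det(D^2h_C(x)+\frac12\Id)$.

For a unit vector $y$ write $\nabla h_D(y)=yq+v$, with $q\in\F$ and $v\perp y\F$. Then $\operatorname{Re}q\ge\frac12$ and $|v|\le\beta$. The Lipschitz map
\[
T_y(x):=\nabla h_C(x)+xq
\]
is strongly monotone, hence injective. Adding a skew matrix to a positive definite one does not decrease the determinant, so $\det DT_y\ge\det(D^2h_C+\frac12\Id)$.

For fixed $x\ne0$, the vector $y=U^{-1}x/|x|$ is uniform on the sphere. Given $y$, equation \eqref{eq:max} reads $z=T_y(x)+r\theta$, where $r=|x||v|\le\beta N$. Here $\theta$ is uniform on the unit sphere of $(x\F)^\perp$, because the stabilizer of $x$ in $G$ is transitive on that sphere. The probability in question is thus at most $\mathcal O(e^{-N})$ plus
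\begin{equation}\label{eq:kacrice}
(2\beta)^m\,\E_y\Big[1_{\{k_D(y)\le m\}}\int_{B_N}\E_\theta(1_{B_N}\gamma)(T_y(x)+r\theta)\,\det DT_y(x)\,dx\Big].
\end{equation}

To remove the dependence of $r\theta$ on $x$, let $\pi$ be the law of $r'\theta'$, where $r'$ is uniform on $[0,2\beta N]$ and $\theta'$ is independent and uniform on $S^{N-1}$. Consider the event that
\[
r\le r'\le r+\frac1N\quad\text{and}\quad|\Pi_{x\F}\theta'|\le\frac1{\beta N^2}.
\]
Its probability is at least $\frac12(\beta N^2)^{-5}$, since $\Pi_{x\F}\theta'$ has a radially decreasing density in dimension at most $4$. Given this event, the normalized projection $\theta$ of $\theta'$ to $(x\F)^\perp$ is uniform, and $|r'\theta'-r\theta|\le3/N$. Moving a point of $B_N$ by at most $3/N$ changes $\gamma$ by a bounded factor. Therefore
\[
\E_\theta(1_{B_N}\gamma)(T_y(x)+r\theta)\lesssim(\beta N^2)^5(\gamma*\pi)(T_y(x)).
\]
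Insert this in \eqref{eq:kacrice}. As $T_y$ is injective, the remaining integral over $x$ is at most $1$. Finally, $\Prob(k_D(y)\le m)=\Prob(V_{D^\circ}\le m)$.
\end{proof}

\subsection{Unitary and symplectic rotations}

\begin{proposition}\label{prop:compare}
Let $C,D$ be closed convex cones and $w:=\min(\delta(C^\circ),\delta(D^\circ))$. If $w\ge s\ge c_0\log^3N$, then there is $\beta\ge1$ such that
\begin{align*}
\Prob(\Phi(U,z)>1/32)&\le\Prob(Z>-s)+\mathcal O(e^{-cs}),\\
\Prob(\Phi(U,z)\ge s/32)&\ge\Prob(Z\ge s)-\mathcal O(e^{-cs}).
\end{align*}
\end{proposition}
\begin{proof}
\emph{Step 1: parameters.} For a small absolute constant $c_2$ and a large one $c_3$, put
\[
m:=\Big\lfloor\frac{c_2w}{\log N}\Big\rfloor,\qquad\bar K:=K_{m/8}+2e^{-m/8}K,\qquad\varepsilon:=\frac{c_3\log N}{\sqrt{mN}},\qquad\beta:=\frac1{2\varepsilon^2}.
\]
We choose $c_3$ so that $3\int_0^\infty\bar K\le\varepsilon$, and we choose $c_0$ last. Then $m\ge8l_0$ and $2\le2\beta\le N^2$.

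Approximate $C$ and $D$ by increasing sequences of polyhedral subcones, keeping $w$ and $\beta$ fixed. Then $\Phi$ increases to its limit, and the intrinsic volumes converge. So we may assume that the cones are polyhedral and satisfy the hypothesis of Lemma \ref{lem:orth}.

Let $g_t$ have law $p_t$, independently of $U$ and $z$. Let $x$ be the maximizer in $\Phi_t:=\Phi(Ug_t,z)$, and put $y:=(Ug_t)^{-1}x$. Call an outcome \emph{bad} if $k_C(x)\le m$ or $k_D(y)\le m$. Apply Lemma \ref{lem:faces} to $C$ and $g_tD$, and then use \eqref{eq:conc}. For small $c_2$ we obtain, uniformly in $t$,
\begin{equation}\label{eq:bad}
N\,\Prob(\text{bad})\lesssim N^{21+2m}e^{-cw}+Ne^{-N}\lesssim e^{-cs}.
\end{equation}

\emph{Step 2: the first variation.} Let $\chi$ be smooth and increasing, with $\chi=0$ on $(-\infty,0]$, $\chi=1$ on $[1,\infty)$ and $\chi'\le2$. For $r\in\R$ put $\chi_r(a):=\chi(r+\log a)$ if $a>0$, and $\chi_r(a):=0$ otherwise.

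Let $D_k(A,B)$ be the part of $\det(A+B)$ of degree $k$ in $A$. Set $D^2h_C:=\frac12\Id$ on the null set where it is undefined. Let $W^k$ be the average over $G$ of the function
\[
(x,a,p,A)\mapsto\chi_r'(a+h_C(x))\,\gamma(p+\nabla h_C(x))\,D_k(A,D^2h_C(x)).
\]
This is a $G$-invariant Monge--Amp\`ere function, and $W^k\ge0$. By the envelope theorem and the change of variables \eqref{eq:max}, the function $\phi(g):=\E\chi_r(\Phi(Ug,z))$ satisfies the hypotheses of Proposition \ref{prop:key} with $h=h_D$ and $W=\sum_kW^k$.

\emph{Step 3: the middle degrees.} We claim that
\begin{equation}\label{eq:middle}
(W^k)_t^*(j)\le K_{m/8}(t)\,W_t^k(j)\qquad\text{if }\min(k,N-k)\ge m/4,
\end{equation}
for $j=(x,a,p,A)=j^2h_D(x)$ and almost every $x$ with $x\wedge p\ne0$.

The plane of $x$ and $p$ is spanned by $\Pi_Dx$ and $\Pi_{D^\circ}x$, which are eigenvectors of $A$. Choose an orthonormal eigenbasis $(e_i)$ of $A$ such that $e_1,e_2$ span this plane. For $I\subset\{1,\dots,N\}$, let $e_I$ be the corresponding multivector and $a_I$ the product of the corresponding eigenvalues. Use the notation $e'_{I'}$ and $b_{I'}$ for a matrix $B\ge0$. The Cauchy--Binet formula gives
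\[
D_k(\kappa A\kappa^{-1},B)=\sum_{|I|=k}a_I\sum_{|I'|=k}b_{I'^c}\langle\kappa e_I,e'_{I'}\rangle^2.
\]

Let $\kappa\in H$, and let $F_I\subset\R^{N-2}$ be spanned by the $e_i$ with $i\in I\setminus\{1,2\}$. Its dimension $l$ lies between $k-2$ and $k$, so $\min(l,N-2-l)\ge m/8$. After contracting with those of $e_1,e_2$ that occur in $e_I$, the inner sum becomes a nonnegative combination of terms $\langle\psi_{\kappa F_I},\psi'\rangle^2$ with $\psi'$ decomposable. Hence, for every $g\in\SO(N)$,
\[
W^k(g\kappa\cdot j)=\sum_Ia_I\,q_{g,I}(\kappa F_I),
\]
where $q_{g,I}$ is an integral of such combinations. Explicitly, $q_{g,I}(\kappa F_I)=W^k(g\kappa\cdot j_I)$, where $j_I$ arises from $j$ by replacing $A$ with the orthogonal projection onto the span of $e_I$.

Since $W^k$ is $G$-invariant, $q_{g,I}$ is invariant under $H\cap g^{-1}Gg$. This group contains a standard copy $\Gamma$ of $\SU(n-2)$ or $\Sp(n-2)$, acting on a subspace of codimension $2$ or $6$ in $\R^{N-2}$. So $q_{g,I}$ equals its own average over $\Gamma$, and Proposition \ref{prop:spread} yields
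\[
\cS q_{g,I}\ge c_*\tfrac m8(N-2)\,q_{g,I}.
\]
This inequality is preserved by integration over $g$. Now \eqref{eq:middle} follows from \eqref{eq:fiber} and Corollary \ref{cor:K}.

\emph{Step 4: a differential inequality.} Let $A$ and $B$ be the Hessians of $(Ug_t)\cdot h_D$ and $h_C$ at the maximizer, and put $\pi_k:=D_k(A,B)/\det(A+B)$. Then
\[
\sum_k\pi_k\lambda^k=\prod_i(1-\vartheta_i+\lambda\vartheta_i),
\]
where $\vartheta_i\in[0,1]$ are the eigenvalues of $(A+B)^{-1}A$. Thus $(\pi_k)$ is the law of a sum of independent Bernoulli variables.

Suppose that the outcome is not bad. Then $A=\beta\Id\ge B$ on a subspace of dimension $m$, and $B=\beta\Id\ge A$ on another. So at least $m$ of the $\vartheta_i$ are $\ge\frac12$, and at least $m$ are $\le\frac12$. By Hoeffding's inequality, the indices with $\min(k,N-k)<m/4$ have total mass at most $2e^{-m/8}$.

Let $\Psi(t,r):=\E\chi_r(\Phi_t)$. Apply Proposition \ref{prop:key}, using \eqref{eq:middle} for the middle degrees and \eqref{eq:general} for the others. Undoing the change of variables, we get
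\[
|\partial_t\Psi|\le3\,\E\Big[\chi_r'(\Phi_t)\,|y\wedge\nabla h_D(y)|\,\big(\bar K(t)+K(t)1_{\text{bad}}\big)\Big].
\]
By \eqref{eq:wedge} and \eqref{eq:max}, $|y\wedge\nabla h_D(y)|\le\Phi_t/\varepsilon$. Also $a\chi_r'(a)=\partial_r\chi_r(a)\in[0,2]$. Consequently,
\[
|\partial_t\Psi|\le\frac3\varepsilon\bar K(t)\,\partial_r\Psi+\frac6\varepsilon K(t)\,\Prob(\text{bad}).
\]
Integrate this along the curves $r\pm\frac3\varepsilon\int_0^t\bar K$, from $t=0$ to $t=\infty$. By \eqref{eq:bad} and $1/\varepsilon\le N$,
\[
\Psi(\infty,r-1)-\mathcal O(e^{-cs})\le\Psi(0,r)\le\Psi(\infty,r+1)+\mathcal O(e^{-cs}).
\]
Since $e^2<8$, it follows for all $a>0$ that
\[
\Prob(\Phi(U,z)\ge8a)\le\Prob(\Phi(O,z)\ge a)+\mathcal O(e^{-cs}),
\]
and the same holds with $U$ and $O$ exchanged.

Finally, $Nw/(\beta s)\lesssim\log^3N/s$. So $c_1Nw/(\beta s)\le1/256$ if $c_0$ is large, and Lemma \ref{lem:orth} completes the proof.
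\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

By the classification of Montgomery--Samelson \cite{MS} and Borel \cite{Bo}, a compact subgroup of $\SO(N)$ with $N>16$ that is transitive on the sphere contains $\SO(N)$, $\SU(N/2)$ or $\Sp(N/4)$ in its standard representation.

\begin{proof}[Proof of Theorem \ref{main:val}]
By continuity we may assume that $f$ is smooth. Let $W\ge0$ be given by Lemma \ref{lem:variation}. On $B_R$ we have $|g\cdot f-f|\le2RL$. Integrating the first variation along segments therefore proves the theorem with $\varepsilon=2RL$. This settles $N\le16$. The case $G=\SO(N)$ is trivial, so we may assume that $G$ is $\SU(n)$ or $\Sp(n)$.

The function $\phi(g):=-\mu(g\cdot f+r)$ satisfies \eqref{eq:first} with $h=f+r$. Put $\Psi(t,r):=\int\mu(g\cdot f+r)\,dp_t(g)$. By Proposition \ref{prop:key} and \eqref{eq:general},
\[
|\partial_t\Psi|\le3RLK(t)\int W_t(j^2(f+r))\,dx=3RLK(t)\,\partial_r\Psi.
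\]
With $r(t):=3RL\int_0^tK$, the function $\Psi(t,r(t))$ is nondecreasing and $\Psi(t,-r(t))$ is nonincreasing. Both start at $\mu(f)$. Let $t\to\infty$ and note that $r(\infty)\lesssim RL/\sqrt N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:functions}]
Let $\chi$ be smooth, bounded and increasing. For $i\in\mathbb N$, let $f_i$ be the sum of $\frac1i(R^2-|x|^2)^{-1}$ and a mollification of $f$ at scale $1/i$. Let $z$ be independent of $U$, with a smooth density $\rho$ supported in $B_{1/i}$. Define
\[
\mu_i(h):=\E\,\chi\Big(\min_{|x|<R}\big(f_i(x)+(U\cdot h)(x)-\langle z,x\rangle\big)\Big).
\]
This functional is continuous, increasing and $G$-invariant. It is a valuation, because two nonempty compact sublevel sets with convex union must intersect.

For smooth $h$, substitute $z=\nabla(f_i+U\cdot h)(x)$. This shows that $\mu_i$ is smooth and supported in $B_R$, where $\Lambda$ is the average over $G$ of
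\[
\rho(p+\nabla f_i(x))\,\chi\big(a+f_i(x)-\langle x,p+\nabla f_i(x)\rangle\big)\det(A+D^2f_i(x)).
\]
The extension of this function by zero is smooth, since $|\nabla f_i(x)|\to\infty$ as $|x|\to R$.

Apply Theorem \ref{main:val} and let $i\to\infty$. We obtain
\[
\E\chi(M(O)-\varepsilon)\le\E\chi(M(U))\le\E\chi(M(O)+\varepsilon).
\]
As $\chi$ is arbitrary, the quantile functions of $M(U)$ and $M(O)$ differ by at most $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:cones}]
The statement is trivial for $s\ge N$, so we may assume $N>16$. For $G=\SO(N)$ it follows from \eqref{eq:classical}. Otherwise $U$ has the law of $U_0U$, where $U_0$ is independent of $U$ and Haar distributed in $\SU(n)$ or $\Sp(n)$. Conditioning on the second factor, we may assume that $G$ is one of these two groups.

We first prove
\begin{equation}\label{eq:upper}
\Prob(C\cap UD\ne\{0\})\le\Prob(Z>0)+3\,\Prob(|Z|\le2s)+\mathcal O(e^{-cs}).
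\end{equation}
Suppose that $\min(\delta(C^\circ),\delta(D^\circ))<s$. Since $Z\ge V_C-N$ and $Z\ge V_D-N$, \eqref{eq:conc} gives $\Prob(Z<-2s)\lesssim e^{-cs}$. This implies \eqref{eq:upper}.

Otherwise, take $\beta$ from Proposition \ref{prop:compare}, and put
\[
a(g):=\Prob_z(\Phi(g,z)>1/32),\qquad b(g):=\Prob_z(\Phi(g,z)\ge s/32).
\]
Then $b\le a$, so $3a-2b\ge a\ge0$.

Assume that $C\cap gD$ contains a unit vector $e$. By \eqref{eq:sandwich}, $a(g)\ge\Prob(\langle z,e\rangle>\frac14)>0.4$. If $b(g)\le0.1$, then $3a(g)-2b(g)\ge1$. If $b(g)>0.1$, then Gaussian concentration for the $1$-Lipschitz function $\sqrt{2\Phi(g,\cdot)}$ gives $a(g)\ge1-\mathcal O(e^{-cs})$. Thus, for all $g$,
\[
1_{\{C\cap gD\ne\{0\}\}}\le3a(g)-2b(g)+\mathcal O(e^{-cs}).
\]
Taking expectations and using Proposition \ref{prop:compare}, we obtain
\[
\Prob(C\cap UD\ne\{0\})\le3\,\Prob(Z>-s)-2\,\Prob(Z\ge s)+\mathcal O(e^{-cs}),
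\]
which implies \eqref{eq:upper}.

For the lower bound, suppose first that $C$ is not a subspace and that $C\cap gD=\{0\}$. If $x\in C$ and $-x\notin C$, then $-x\notin C-gD$. So the convex cone $C-gD$ lies in a half-space, that is, $C^\circ\cap g(-D^\circ)\ne\{0\}$. The same holds if $D$ is not a subspace. Passing to the cones $C^\circ$ and $-D^\circ$ replaces $Z$ by $-Z$. Hence \eqref{eq:upper} gives
\[
\Prob(C\cap UD=\{0\})\le\Prob(Z<0)+3\,\Prob(|Z|\le2s)+\mathcal O(e^{-cs}).
\]
If both cones are subspaces, this inequality follows by counting dimensions. Replacing $s$ by $s/2$ and enlarging $c_0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:phase}]
If $|\tau|\ge2c_0\log^3N$, apply Theorem \ref{main:cones} with $s=|\tau|/2$ and use \eqref{eq:conc}. Otherwise $\tau^2/N$ is bounded, and the first part is trivial. For the second part, choose $s\ge c_0\log^3N$ with $s\to\infty$ and $s/\sigma\to0$. Then $\Prob(|Z|\le s)\to0$.
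\end{proof}

Finally, we show that the error in Theorem \ref{main:functions} has the right order and that transitivity is necessary. Since Theorem \ref{main:functions} was derived from Theorem \ref{main:val} with the same $\varepsilon$, both conclusions apply to Theorem \ref{main:val} as well.

\begin{proposition}\label{prop:sharp}
For a compact group $G\subset\SO(N)$, $N\ge3$, let $\varepsilon(G)$ be the smallest number that can replace $c_0/\sqrt N$ in Theorem \ref{main:functions}.
\begin{enumerate}
\item $\varepsilon(\U(n))\ge c/\sqrt n$ for all large $n$.
\item If $G$ is not transitive on the sphere, then $\varepsilon(G)\ge c$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $K:=\{e_1+\zeta e_2:\zeta\in\C,\ |\zeta|\le1\}$, and let $K'$ be a complex hyperplane. If $u$ is a unit normal of $UK'$, then $K$ meets $UK'$ exactly when $|u_1|\le|u_2|$. This has probability $\frac12$.

On the other hand, $OK'$ meets the three-dimensional span of $K$ in a uniformly distributed line. So it meets $K$ with probability $1-1/\sqrt2<\frac12$. Moreover, $\sqrt N\dist(K,OK')$ converges in law to $\min_{x\in K}|Ax|$, where $A$ is a standard Gaussian $2\times3$ matrix. This limit also vanishes with probability $1-1/\sqrt2$. Hence $\Prob(\dist(K,OK')\le c/\sqrt N)<\frac12$ for small $c$ and large $N$, which proves the first claim.

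If $G$ is not transitive, the diameter gap theorem of Gorodski, Lange, Lytchak and Mendes \cite{GLLM} provides unit vectors $x,y$ with $|x-gy|\ge c$ for all $g\in G$. Take $f=|\cdot-x|$, $h=|\cdot-y|$ and $R=1$, so that $M(g)=|x-gy|$. Then $M(U)\ge c$, while $M(O)$ is arbitrarily small with positive probability.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASH} E.~Abbasi, F.~Salehi, and B.~Hassibi. Universality in learning from linear measurements. arXiv:1906.08396, 2019.

\bibitem{Al} S.~Alesker. On P.~McMullen's conjecture on translation invariant valuations. \emph{Adv. Math.}, 155:239--263, 2000.

\bibitem{ALMT} D.~Amelunxen, M.~Lotz, M.~B. McCoy, and J.~A. Tropp. Living on the edge: phase transitions in convex programs with random data. \emph{Inf. Inference}, 3:224--294, 2014.

\bibitem{BE} D.~Bakry and M.~\'Emery. Diffusions hypercontractives. In \emph{S\'eminaire de probabilit\'es XIX}, Lecture Notes in Math. 1123, pages 177--206. Springer, 1985.

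\bibitem{BF} A.~Bernig and J.~H.~G. Fu. Hermitian integral geometry. \emph{Ann. of Math. (2)}, 173:907--945, 2011.

\bibitem{Bo} A.~Borel. Some remarks about Lie groups transitive on spheres and tori. \emph{Bull. Amer. Math. Soc.}, 55:580--587, 1949.

\bibitem{CLM} A.~Colesanti, M.~Ludwig, and F.~Mussnig. The Hadwiger theorem on convex functions, I. \emph{Geom. Funct. Anal.}, 34:1839--1898, 2024.

\bibitem{GNP} L.~Goldstein, I.~Nourdin, and G.~Peccati. Gaussian phase transitions and conic intrinsic volumes: Steining the Steiner formula. \emph{Ann. Appl. Probab.}, 27:1--47, 2017.

\bibitem{GLLM} C.~Gorodski, C.~Lange, A.~Lytchak, and R.~A.~E. Mendes. A diameter gap for quotients of the unit sphere. arXiv:1903.12619, 2019.

\bibitem{Kn1} J.~Knoerr. Unitarily invariant valuations on convex functions. arXiv:2112.14658, 2021.

\bibitem{Kn2} J.~Knoerr. A geometric decomposition for unitarily invariant valuations on convex functions. arXiv:2408.01352, 2024.

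\bibitem{Kn3} J.~Knoerr. Smooth valuations on convex functions. \emph{J. Differential Geom.}, 126:801--835, 2024.

\bibitem{Kn4} J.~Knoerr. Isometry invariant valuations on spherical polytopes. arXiv:2608.26015, 2026.

\bibitem{KV} O.~Kowalski and L.~Vanhecke. Riemannian manifolds with homogeneous geodesics. \emph{Boll. Un. Mat. Ital. B (7)}, 5:189--246, 1991.

\bibitem{Lo} M.~Lotz. Monotone invariant valuations on convex cones. arXiv:2609.09335, 2026.

\bibitem{MAYB} A.~Maleki, L.~Anitori, Z.~Yang, and R.~G. Baraniuk. Asymptotic analysis of complex LASSO via complex approximate message passing (CAMP). \emph{IEEE Trans. Inform. Theory}, 59:4290--4308, 2013.

\bibitem{MT} M.~B. McCoy and J.~A. Tropp. From Steiner formulas for cones to concentration of intrinsic volumes. \emph{Discrete Comput. Geom.}, 51:926--963, 2014.

\bibitem{MS} D.~Montgomery and H.~Samelson. Transformation groups of spheres. \emph{Ann. of Math. (2)}, 44:454--470, 1943.

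\bibitem{OT} S.~Oymak and J.~A. Tropp. Universality laws for randomized dimension reduction, with applications. \emph{Inf. Inference}, 7:337--446, 2018.

\bibitem{Ru} M.~Rumin. Formes diff\'erentielles sur les vari\'et\'es de contact. \emph{J. Differential Geom.}, 39:281--330, 1994.

\bibitem{SW} R.~Schneider and W.~Weil. \emph{Stochastic and integral geometry}. Springer, 2008.

\bibitem{WW} S.~Wang and S.~Wu. The spherical Hadwiger theorem. arXiv:2608.27305, 2026.

\end{thebibliography}

\end{document}
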